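# Fluctuation-Free Work from Noisy Measurements in Two-Reservoir Information Engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one heat reservoir, a noisy measurement forces an information engine to choose between dissipation and work fluctuations. We show that a second reservoir can remove this choice, and we determine exactly when it does. We call a two-reservoir information engine (TRIE) ideal if its entropy production and work variance can be sent to zero together. For any finite spectrum and any state-dependent noise, we find all work values at which ideal operation is possible. With three or more levels and a symmetric error of any size, every work value is possible. With two levels, the possible values are spaced by $(T_h-T_c)\ln 2$, and a generic error leaves none. For arbitrary noise on $d\ge3$ levels, removing the fluctuations costs at most $(2\ln2)/d$ in entropy production. For a particle with a continuous coordinate, the cost can be made arbitrarily small.

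**Keywords:** Information engines, Measurement error, Work fluctuations, Reversibility

## 1 Introduction

An information engine measures a thermal system and uses the result to extract work [1–3]. Such engines have been built from colloids and single electrons [4,5]. At this scale measurements are noisy, and the work in one cycle can differ greatly from its mean.

Earlier work addresses these difficulties along two lines. The first optimizes feedback with one reservoir. Reversible protocols convert all the acquired information into mean work [6,7], whereas deterministic work is in general smaller [8,9]. Funo and Ueda showed that the two aims conflict, because the fluctuations of the acquired information must appear in the work or in the dissipation [10]. Related trade-offs were recently found for quantum information engines [11,12].

The second line uses several temperatures. Without feedback, sharp work at Carnot efficiency is possible with a continuously variable bath temperature [13], or with joint operations on two baths [14]. Cerisola, Sapienza and Roncaglia gave deterministic two-bath cycles whose qubit version approaches Carnot efficiency when the gap is swept between zero and infinity [15]. Xiao and Wang removed work fluctuations using a continuously measuring demon [16].

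Closest to the present work, Xiao, Zeng and Wang introduced two-reservoir information engines (TRIEs) with one noisy measurement per cycle [17]. They gave conditions for positive mean work at every error, and regimes in which work, efficiency and stability improve together as the error varies. Their analysis concerns a given control, and the joint optimum lies at error $0$ or $1$. They left continuous systems and state-dependent noise open.

Here we optimize over the controls and ask when the dissipation and the work fluctuations can both vanish. We answer this question completely for finite systems, with no restriction on the noise. In particular, a three-level TRIE with any symmetric error can deliver a prescribed work, with vanishing variance, at the largest efficiency the second law allows. We then extend the result to a continuous coordinate.

## 2 Results

### 2.1 Model

We set $k_B=1$, $T_\nu=1/\beta_\nu$ for $\nu=c,h$, $\Delta T=T_h-T_c>0$ and $\eta_C=\Delta T/T_h$. The symbols $S$ and $D$ denote Shannon entropy and relative entropy.

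The system has $d\ge2$ levels $E^c_x$ and starts in the Gibbs distribution $\rho_x=e^{-\beta_cE^c_x}/Z$. The demon measures once, through an arbitrary channel $p(y|x)$ with finitely many outcomes, each of positive probability. We write $p_y(x)=\rho_xp(y|x)/p(y)$ for the posterior and $I$ for the mutual information.

The control $\lambda_y$ is a finite sequence of strokes chosen from $y$ alone, subject to three conditions.

1. In an adiabatic stroke, the levels move to arbitrary finite values while the state is frozen. The energy lost by the system is delivered as work.
2. In an isochoric stroke, the levels are fixed. The system relaxes, partly or fully, under a master equation obeying detailed balance with one reservoir. Individual transitions may be switched off.
3. Each control ends with the levels $E^c$ and the distribution $\rho$.

The dual Otto cycles of Ref. [17] belong to this class. Level shifts and thermalizations of selected levels are the operations used in Refs. [8,18].

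Let $w$ be the work output and $q_h,q_c$ the absorbed heats. The entropy production is $\Sigma_{tot}=I-\beta_h\langle q_h\rangle-\beta_c\langle q_c\rangle\ge0$ [3,17]. The first law then gives

$$\langle w\rangle=\eta_C\langle q_h\rangle+T_c(I-\Sigma_{tot}).\tag{1}$$

We call $w_0$ an *ideal work value* if some sequence of controls satisfies

$$\Sigma_{tot}\to0,\qquad \langle(w-w_0)^2\rangle\to0.\tag{2}$$

The set of ideal work values is denoted by $\mathcal W$. The mean work, work variance and entropy production conditioned on $y$ are $\langle w\rangle_y$, $\delta w_y^2$ and $\Sigma_y$.

### 2.2 Performance

We call an outcome $y$ *resonant* if its posterior has an empty level, or if

$$\frac{p_y(i)}{p_y(j)}=e^{-\beta_\nu(E^c_i-E^c_j)}\quad\text{for some } i\ne j\text{ and some }\nu\in\{c,h\}.\tag{3}$$

For $\nu=c$, Eq. (3) simply says that $p(y|i)=p(y|j)$. We also define

$$w_y^c=T_cD(p_y\|\rho),\qquad w_y^h=w_y^c-\Delta T\,S(p_y).\tag{4}$$

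For a resonant outcome of a two-level system, let $w_y=w_y^\nu$, with $\nu$ the reservoir in Eq. (3). If a level is empty or both reservoirs qualify, either choice gives the same set below.

**Main result.** *For every spectrum, every channel and all $T_h>T_c>0$,*

$$
\mathcal W=\begin{cases}
\mathbb R, & d\ge3\text{ and every outcome is resonant},\\[2pt]
\bigcap_y\big(w_y+\Delta T\ln2\;\mathbb Z\big), & d=2\text{ and every outcome is resonant},\\[2pt]
\varnothing, & \text{some outcome is not resonant}.
\end{cases}\tag{5}
$$

The controls are constructed in Methods 3.2. The converse statements follow from Methods 3.3 and Eq. (8) below.

Consider the symmetric error model, in which $p(y|x)=1-\epsilon$ for $y=x$ and $p(y|x)=\epsilon/(d-1)$ otherwise. For $d\ge3$, any two levels other than $y$ have equal likelihoods. Hence **$\mathcal W=\mathbb R$ for every $\epsilon\in[0,1]$**. This includes the three-level system and measurement studied in Ref. [17].

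The demon does not need to know the error to obtain sharp work. Suppose the controls are designed for $p(y|x)$, while the true channel obeys $p'(y|x)\le\Lambda p(y|x)$. Our controls end with a full cold thermalization, so the cycle still closes. The probability of each trajectory grows by at most the factor $\Lambda$, and therefore

$$\langle(w-w_0)^2\rangle'\le\Lambda\langle(w-w_0)^2\rangle\to0.\tag{6}$$

For a design with $0<\epsilon<1$, we may take $\Lambda=1/\min p(y|x)$. One sequence of controls then delivers the same $w_0$ uniformly over all true channels, including state-dependent ones. Only the dissipation changes. It tends to $\sum_yp'(y)D(p'_y\|p_y)$ (Methods 3.1), the usual mismatch cost [19].

To see where the fluctuations go, let $\hat I=\ln[p_y(x)/\rho_x]$ be the stochastic mutual information and $\hat\sigma$ the stochastic entropy production. Every trajectory satisfies

$$w=\eta_Cq_h+T_c(\hat I-\hat\sigma),\tag{7}$$

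and $\Sigma_{tot}\to0$ forces $\langle|\hat\sigma|\rangle\to0$ (Methods 3.1). With one reservoir, $w$ must then follow $T_c\hat I$, which is the obstruction of Ref. [10]. In an ideal TRIE, $q_h$ cancels the fluctuations of $\hat I$, even though the demon never learns whether its measurement was correct.

### 2.3 The bound on two-level TRIEs

For $d=2$, define

$$\gamma_\nu=E^c_1-E^c_2+T_\nu\ln\frac{p_y(1)}{p_y(2)},\qquad \chi_y=\frac{\gamma_c^2}{\gamma_c^2+\gamma_h^2},\qquad \Omega(t)=\exp\frac{2\pi\mathrm i\,t}{\Delta T\ln2}.$$

We set $\chi_y=0$ if a level is empty or $\gamma_c=\gamma_h=0$. Every control satisfies (Appendix A)

$$\Big|\Omega(\langle w\rangle_y)-(1-\chi_y)\Omega(w_y^c)-\chi_y\Omega(w_y^h)\Big|\le C\Big(\Sigma_y+\frac{\delta w_y^2}{\Delta T^2}\Big).\tag{8}$$

The constant $C$ depends only on $T_h/T_c$. In particular, it is independent of the number of strokes.

A resonant outcome has $\chi_y\in\{0,1\}$, so Eqs. (2) and (8) force $\Omega(w_0)=\Omega(w_y)$. This proves the converse in the second line of Eq. (5).

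For the two-level system of Ref. [17] with symmetric error, there are three cases.

- For $\epsilon=1/2$, $\mathcal W=\Delta T\ln2\;\mathbb Z$.
- For $\epsilon=0$ or $1$, $\mathcal W$ is nonempty exactly when the level gap is an integer multiple of $\Delta T\ln2$.
- For every other $\epsilon$, $\mathcal W$ is empty. The two outcomes have distinct likelihood ratios, neither equal to one, so at most one of them is resonant.

Equation (8) also applies without a demon, where $p_y=\rho$. It then reads

$$2\Big|\sin\frac{\pi\langle w\rangle}{\Delta T\ln2}\Big|\le C\Big(\Sigma_{tot}+\frac{\delta w^2}{\Delta T^2}\Big).$$

Thus $\Delta T\ln2$, the work of the limiting qubit cycle of Ref. [15], is the unit of all reversible, fluctuation-free work for a two-level heat engine in our class.

### 2.4 The local and global efficiencies

Take an ideal value $w_0>T_cI$. By Eq. (1), $\langle q_h\rangle\to(w_0-T_cI)/\eta_C$, so

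$$\frac{\langle w\rangle}{\langle q_h\rangle}\to\frac{\eta_Cw_0}{w_0-T_cI}.\tag{9}$$

This saturates the Sagawa–Ueda bound $\eta_C+T_cI/\langle q_h\rangle$ [2]. For $T_cI<w_0\le T_hI$, no net heat is released to the cold reservoir in the limit. This is the perfect local efficiency of Ref. [17], which for $d\ge3$ is now reached with vanishing variance at every symmetric error with $I>0$.

Measurement and erasure at temperature $T_c$ require mean work of at least $T_cI$ [20]. Subtracting this minimum gives, for $\langle q_h\rangle>0$,

$$\frac{\langle w\rangle-T_cI}{\langle q_h\rangle}=\eta_C-\frac{T_c\Sigma_{tot}}{\langle q_h\rangle}\le\eta_C,\tag{10}$$

with equality in the ideal limit. At given $\langle q_h\rangle$ and $I$, ideal TRIEs also maximize the global efficiency $\langle w\rangle/(\langle q_h\rangle+T_cI)$ of Ref. [17]. That ratio can exceed $\eta_C$ because its denominator includes a work input.

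### 2.5 Example: a three-level TRIE

For suitable parameters the control has only four stages. Take three degenerate levels and the symmetric error $\epsilon=(1+2^{T_h/T_c-2})^{-1}$, so that $T_c\ln[2(1-\epsilon)/\epsilon]=\Delta T\ln2$. Let $a$ and $b$ be the levels other than $y$. Level $y$ is isolated during the first three stages.

1. Raise $b$ slowly until it empties, with the pair $(a,b)$ coupled to the cold reservoir.
2. Lower $b$ slowly back, with the pair coupled to the hot reservoir. The work so far is $\Delta T\ln2$ if the measurement was wrong, and zero if it was right.
3. Raise $a$ and $b$ adiabatically by $\Delta T\ln2$. The work so far is now zero in both cases. Moreover, the posterior $(1-\epsilon,\epsilon/2,\epsilon/2)$ is the cold Gibbs distribution of the new levels.
4. Couple all levels to the cold reservoir and return them slowly to degeneracy.

In the slow limit, the work is sharp at $T_c\ln[3(1-\epsilon)]$ and $\langle q_h\rangle=\epsilon T_h\ln2$.

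For $T_h=2T_c$ the demon is wrong half of the time. Then $w=T_c\ln(3/2)$, $\langle q_h\rangle=T_c\ln2$ and $I=\tfrac12\ln(9/8)$, which satisfy Eq. (1) with $\Sigma_{tot}=0$. A reversible single-reservoir engine with the same measurement delivers the negative work $T_c\ln(3/4)$ in half of its cycles.

### 2.6 Arbitrary noise and continuous TRIEs

A missing resonance can be created at small cost. Choose two levels $i,j$ and begin every control by thermalizing this pair with the cold reservoir. This stroke does no work and leaves every posterior resonant.

Its entropy production, averaged over $y$, is $(\rho_i+\rho_j)\,I(x;y\,|\,x\in\{i,j\})$. The conditional information is at most the entropy of $x$ within the pair. Applying Methods 3.2 afterwards gives, **for $d\ge3$, any channel and any $w_0$**,

$$\langle(w-w_0)^2\rangle\to0,\qquad \lim\Sigma_{tot}\le\rho_i\ln\frac{\rho_i+\rho_j}{\rho_i}+\rho_j\ln\frac{\rho_i+\rho_j}{\rho_j}.\tag{11}$$

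For the two least populated levels, the right side is at most

$$\min\Big\{\frac{2\ln2}{d},\ \rho_{\min}\ln\frac{e}{\rho_{\min}}\Big\}.$$

One high-lying level therefore makes the cost exponentially small in its energy, whatever the noise.

Next consider a particle on a line in a continuous potential $V$, with $Z<\infty$ and $\langle|V|\rangle<\infty$. An adiabatic stroke is now a sudden change of the potential, possibly to a piecewise constant one. An isochoric stroke thermalizes the particle within a walled-off interval and leaves the rest of the line unchanged. For **any channel with $I<\infty$**, including one with continuous outcomes,

$$\mathcal W=\mathbb R\tag{12}$$

(Appendix B). This includes a harmonically trapped Brownian particle measured with Gaussian noise of any positive variance.

## 3 Methods

We fix an outcome $y$ and choose energy units with $\Delta T=1$. The sign $\lesssim$ hides a constant that depends only on $T_h/T_c$.

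### 3.1 The relations between the work fluctuations and the entropy production

Let $u$ be the current energy of the system plus the work delivered so far. Adiabatic strokes change neither $x$ nor $u$. We describe each stage by its *configuration* $(p,e)$, where $p$ is the distribution of $x$ and $e_i=\langle u|x=i\rangle$. Initially $(p,e)=(p_y,E^c)$. For occupied levels, define

$$\mu_i^\nu=e_i+T_\nu\ln p_i.\tag{13}$$

Equation (3) states that $\mu_i^\nu=\mu_j^\nu$ initially.

Consider an isochoric stroke at temperature $T=T_\nu$, with levels $E_i$ and transition probabilities $M_{ij}$ from $i$ to $j$. We drop the index $\nu$ and mark final values with primes. Put $g_i=e^{-E_i/T}$ and $J_{ij}=p_iM_{ij}$, and let $m_i=e_i-E_i$ be the conditional mean of the work so far.

The new state is independent of the past work given the old state, so $p'_jm'_j=\sum_iJ_{ij}m_i$. For $J_{ij}>0$, set

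$$r_{ij}=m_i-m'_j,\qquad s_{ij}=\ln\frac{p_i}{g_i}-\ln\frac{p'_j}{g_j}.$$

By the law of total variance, the stroke raises the mean conditional variance $\langle\mathrm{Var}(w|x)\rangle$ by $v=\sum_{ij}J_{ij}r_{ij}^2$. Adiabatic strokes leave this quantity unchanged.

The entropy production of the stroke is $\sigma=S(p')-S(p)-\langle q\rangle/T=\sum_j\sigma_j$, where $\sigma_j=\sum_iJ_{ij}s_{ij}$. We call $\Gamma=\sigma+v$ the *cost* of the stroke. Summing over a control gives

$$\Sigma_y+\delta w_y^2=\sum_{\text{isochores}}\Gamma+\mathrm{Var}(m_x^{\rm final}).\tag{14}$$

Since $\sum_ig_iM_{ij}=g_j$, we have $\sum_iJ_{ij}e^{-s_{ij}}\le p'_j$. With $\phi(s)=s+e^{-s}-1$, it follows that

$$\sigma_j\ge\sum_iJ_{ij}\phi(s_{ij})\ge0.\tag{15}$$

The definitions give $\mu_i-\mu'_j=r_{ij}+Ts_{ij}$. Multiplying by $J_{ij}$ and summing over $i$ yields

$$p'_j\mu'_j=\sum_iJ_{ij}\mu_i-T\sigma_j.\tag{16}$$

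Let $\psi(t)=\min(|t|,t^2)$. Then $\psi\le3\phi$ and $\psi(t+t')\le4\psi(t)+4\psi(t')$. Suppose that two levels $i\neq k$ both feed level $j$, and put

$$\alpha_{ik}=\ln\frac{p_ig_k}{p_kg_i}=s_{ij}-s_{kj}.$$

Then $\mu_i-\mu_k=r_{ij}-r_{kj}+T\alpha_{ik}$. Equation (15) and the definition of $v$ therefore give

$$\min(J_{ij},J_{kj})\,\big[\psi(\mu_i-\mu_k)+\psi(\alpha_{ik})\big]\lesssim\Gamma.\tag{17}$$

Thus, mixing levels with different $\mu$ has a cost at least proportional to the amount mixed.

Finally, the sum of the $s_{ij}$ along a trajectory from $x$ to $x_f$ is

$$\hat\sigma=\ln\frac{p_y(x)}{\rho_{x_f}}-\beta_hq_h-\beta_cq_c.$$

Together with the first law, this gives Eq. (7). Iterating $\sum_iJ_{ij}e^{-s_{ij}}\le p'_j$ gives $\langle e^{-\hat\sigma}\rangle\le1$. Hence $\langle\phi(\hat\sigma)\rangle\le\Sigma_{tot}$, and $\Sigma_{tot}\to0$ implies $\langle|\hat\sigma|\rangle\to0$.

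Under the channel $p'$ of Eq. (6), the same trajectory function obeys $\langle|\hat\sigma|\rangle'\le\Lambda\langle|\hat\sigma|\rangle$. The entropy production is then $I'-\langle\hat I\rangle'+\langle\hat\sigma\rangle'$, which tends to $\sum_yp'(y)D(p'_y\|p_y)$.

### 3.2 The construction of the ideal controls

**Reachable configurations.** Suppose that $x$ has distribution $p$ and $u=e_x$ exactly. We call $(p',e')$ *reachable* from $(p,e)$ if there are stroke sequences along which the entropy production tends to zero, the final distribution tends to $p'$, and $\langle(u-e'_x)^2\rangle\to0$. The values of $e'$ on empty levels are immaterial.

Reachability is transitive. Indeed, fix a stroke sequence for the second stage. It changes $u$ by the absorbed heat, a bounded variable whose joint law with the final level depends only on the starting level. Its own mean square error and its entropy production are therefore continuous in the starting distribution. Refining the first stage and then the second, and using the triangle inequality in mean square, proves the claim.

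The same diagonal argument shows that limits are reachable. If all $(p^n,e^n)$ are reachable, $p^n\to p'$ and $\sum_ip^n_i(e^n_i-e'_i)^2\to0$, then $(p',e')$ is reachable.

**The elementary move.** Let levels $i,j$ have total probability $P>0$. Suppose that $\mu^\nu_i=\mu^\nu_j=\mu$, or that one level is empty and the other has $\mu^\nu=\mu$. We claim that any redistribution of $P$ between them at fixed $\mu$ is reachable. This is a slow isothermal process on the pair [8,18].

Let the fraction in level $i$ go from $t$ to $t'\neq t$, and put $t_k=t+k(t'-t)/n$. For $k=1,\dots,n-1$, set

$$E_i^{(k)}=\mu-T_\nu\ln(Pt_k),\qquad E_j^{(k)}=\mu-T_\nu\ln[P(1-t_k)],$$

and thermalize the pair. For $k=0$, these formulas reproduce $e$ on the occupied levels.

Given $x\in\{i,j\}$, the final value of $u-E_x^{(n-1)}$ is a sum of independent work increments $\xi_k$. Let $D_k$ be the relative entropy of $(t_{k-1},1-t_{k-1})$ with respect to $(t_k,1-t_k)$. Step $k$ produces entropy $PD_k$, and $\langle\xi_k\rangle=-T_\nu D_k$.

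The inequalities $\ln z\le z-1$ and $z\ln^2z\le(z-1)^2$ bound both $D_k$ and $\langle\xi_k^2\rangle/T_\nu^2$ by

$$X_k=\frac{(t_k-t_{k-1})^2}{t_k(1-t_k)},\qquad\text{where}\quad\sum_{k=1}^{n-1}X_k\le\frac{2(1+\ln n)}{n}.$$

So the entropy production and $\langle(\sum_k\xi_k)^2\rangle$ vanish as $n\to\infty$. On a level that remains occupied, $E^{(n-1)}$ tends to the required $e'$. A level being emptied contributes $O(n^{-1}\ln^2n)$ to the mean square error. This proves the claim.

**Rectangles.** Represent each occupied level by a rectangle of width $\exp(\mu^h_i)$ and height $\exp(-\mu^c_i)$. By Eq. (13), its area is $p_i$. The elementary move now has a simple meaning.

- The cold reservoir cuts or glues rectangles of equal height.
- The hot reservoir cuts or glues rectangles of equal width.

Cutting off a new piece needs an empty level to receive it. We thus have a rectangle dissection problem, of the kind studied by Dehn [21], with at most $d$ pieces present at any time.

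With one empty level, we can cut a rectangle into two strips of half the width and stack them. This halves its width at fixed area. With two empty levels, we can likewise divide the width by three. Both operations can be reversed.

**Merging two rectangles.** One empty level suffices to merge any two rectangles $A$ and $B$.

1. Halve the width of $B$ a total of $n$ times, to $\omega_n=O(2^{-n})$.
2. Cut a strip of width $\omega_n$ from $A$ and stack it on $B$. Repeat until the remainder of $A$ is narrower than $\omega_n$.
3. Double the width of $B$ a total of $n$ times, restoring its original value.

The remainder of $A$ has its original height and an area $a_n=O(2^{-n})$. Its value of $e$ is $\mu_A^c-T_c\ln a_n$, and $a_n\ln^2a_n\to0$. The limit is therefore reachable. It is a single rectangle carrying the combined area.

**The full control.** If $y$ is resonant, either a level is already empty or one elementary move empties a level. We then merge all rectangles into one. This rectangle has unit area, so $u$ has a sharp value $u_*$, equal to the logarithm of its width.

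For $d\ge3$, at least two levels are now empty, so we can shift $u_*$ by any element of $\mathbb Z\ln2+\mathbb Z\ln3$. This group is dense in $\mathbb R$ because $\ln3/\ln2$ is irrational. Hence every $u_*$ is reachable.

For $d=2$, the first move gives

$$u_*=\sum_xp_y(x)E_x^c-T_\nu S(p_y)=w_y-T_c\ln Z,$$

and we can shift this value by any element of $\mathbb Z\ln2$.

Finally, cold moves cut the rectangle into pieces of areas $\rho_x$. This gives $e_x=u_*+T_c\ln Z+E_x^c$. After the levels are reset to $E^c$, the work $w=u-E^c_x$ tends to $u_*+T_c\ln Z$ in mean square. A last cold thermalization restores $\rho$ exactly, with no work and vanishing entropy production.

Choosing $u_*=w_0-T_c\ln Z$ for every $y$ proves that all values listed in Eq. (5) are ideal.

If the levels are arranged in a chain beginning with the resonant pair, only neighbours need to be coupled. We keep the empty level between $A$ and $B$, and after each merger move the result back into that level, so that the gap advances along the chain.

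### 3.3 The obstruction for nonresonant outcomes

Let $y$ be nonresonant. There are $b>0$ and a closed ball $\mathcal B$ around $(p_y,E^c)$ on which $p_i\ge b$ and $|\mu_i^\nu-\mu_k^\nu|\ge b$, for all $i\ne k$ and both $\nu$. In this subsection, the constants in $O(\cdot)$ may depend on $\mathcal B$ but not on the stroke.

Consider an isochoric stroke of small cost $\Gamma$ that starts in $\mathcal B$. By Eq. (17), all entries of a column of $J$ except a largest one are $O(\Gamma)$. Each row contains an entry of size at least $b/d$. For small $\Gamma$, these $d$ entries must lie in distinct columns.

Relabel the final levels so that these entries are diagonal. All off-diagonal entries are then $O(\Gamma)$, so $p'-p=O(\Gamma)$. Equation (16) gives

$$p'_j(\mu'_j-\mu_j)=\sum_{i\ne j}J_{ij}(\mu_i-\mu_j)-T\sigma_j=O(\Gamma).$$

Up to relabelling, the stroke therefore moves the configuration by $O(\Gamma)$. This bound is linear in the cost. By induction, there is $\Gamma_0>0$ such that any control of total cost below $\Gamma_0$ stays in $\mathcal B$ up to relabelling, however many strokes it has.

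At the end of the control, $p=\rho$ and the levels are $E^c$, so $\mu_i^c=m_i-T_c\ln Z$. If the configuration is still in $\mathcal B$, then

$$\mathrm{Var}(m_x^{\rm final})\ge p_1p_2(m_1-m_2)^2\ge b^4.$$

Equation (14) now gives $\Sigma_y+\delta w_y^2\ge\min(\Gamma_0,b^4)>0$ for every control. Since $p(y)>0$ and every outcome has nonnegative entropy production, Eq. (2) is impossible. This proves the last line of Eq. (5).

## 4 Discussions

We have determined all work values at which a finite-level TRIE can operate with vanishing dissipation and vanishing work fluctuations. For three or more levels and a symmetric error, the positive mean work of Ref. [17] becomes a prescribed sharp work. Efficiency and stability reach their absolute limits together at every error. Equations (5), (11) and (12) also treat the two settings that Ref. [17] left open.

The improvement has a price. The constructions address individual levels and transitions, and the number of strokes and the range of energies grow without bound as the limit is approached. We make no claim about power. The statements about fluctuations concern the work of the working system, with the memory counted only through its mean cost. The exact trade-off away from $\mathcal W$, and its finite-time version, remain open.

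## Appendix A: The bound on two-level TRIEs

We use the units and notation of the Methods. The idea is to find a function of the configuration that each stroke changes by at most a constant times its cost.

**The function.** Write $p=p_1$, $n=p(1-p)$, $\ell=\ln[p/(1-p)]$ and $G=n\ell$. Define

$$A_\nu=n(\mu_1^\nu-\mu_2^\nu),\qquad F_\nu=\sum_ip_i\mu_i^\nu,$$

with $A_\nu=G=0$ when a level is empty. Then $A_h=A_c+G$ and $F_h=F_c-S(p)$. Set

$$\Psi=(1-\chi)\Omega(F_c)+\chi\Omega(F_h),\qquad\chi=\frac{A_c^2}{A_c^2+A_h^2},$$

and

$$R(p,A)=f(p)\frac{A^2}{A^2+(A+G)^2},\qquad f(p)=\Omega(-S(p))-1.$$

The function $G$ vanishes only at $p=0,\frac12,1$. At these points $f=0$, so $\Psi$ does not depend on $\chi$, and we put $R=0$. With a bar denoting complex conjugation,

$$\Psi=\Omega(F_c)\big[1+R(p,A_c)\big]=\Omega(F_h)\big[1+\overline{R(p,-A_h)}\big].\tag{A1}$$

**Estimates on $R$.** We have $|f|\lesssim\min(S,\ln2-S)\lesssim n\psi(\ell)$. The last step holds because $S\sim n|\ell|$ at the endpoints and $\ln2-S\sim\ell^2/8$ at $p=\frac12$. Also $|f'|\lesssim|\ell|$ and $|G'|\le1+|\ell|$.

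The denominator of $R$ is comparable to $A^2+G^2$. With $\gamma=A/n$, differentiation therefore gives

$$
\begin{aligned}
|R|+|A\,\partial_AR|&\lesssim\frac{n\psi(\ell)\gamma^2}{\gamma^2+\ell^2}\le n\psi(\gamma),\\
|\partial_AR|&\lesssim\frac{\psi(\ell)|\gamma|}{\gamma^2+\ell^2}\lesssim1,\\
|\partial_pR|&\lesssim\frac{|\ell|\gamma^2}{\gamma^2+\ell^2}+\frac{\psi(\ell)(1+|\ell|)\gamma^2}{(\gamma^2+\ell^2)^{3/2}}\lesssim|\gamma|.
\end{aligned}\tag{A2}
$$

Here we used that $\psi(t)$ is nondecreasing and $\psi(t)/t^2$ is nonincreasing in $|t|$, and that $\psi(\ell)(1+|\ell|)\le2\ell^2$.

**One stroke.** We claim that every isochoric stroke satisfies

$$|\Psi'-\Psi|\lesssim\Gamma.\tag{A3}$$

We treat a cold stroke and write $A=A_c$, $F=F_c$. A hot stroke is treated identically using the second form in Eq. (A1), because the bounds (A2) are even in $A$.

Let $\tau=\det M=1-M_{12}-M_{21}$. Since $M$ is generated by a master equation, $0\le\tau\le1$. Equation (16) gives

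$$F'=F-T\sigma,\qquad A'=\tau A-T(p'_2\sigma_1-p'_1\sigma_2).$$

Both $R$ and $\partial_AR$ are bounded, so it suffices to prove

$$|R(p',\tau A)-R(p,A)|\lesssim\Gamma.\tag{A4}$$

This is trivial if $A=0$. Otherwise, relabel the levels so that $0<p\le\frac12$, and put

$$\kappa=\min(J_{11},J_{21})+\min(J_{12},J_{22}),\qquad\alpha=\alpha_{12}.$$

By Eq. (17), $\kappa[\psi(\gamma)+\psi(\alpha)]\lesssim\Gamma$.

*Case 1: $\kappa\ge p/8$.* Then $|R(p,A)|\lesssim n\psi(\gamma)\lesssim\Gamma$. The other term in Eq. (A4) vanishes if $n'=p'(1-p')=0$. If $n'>0$, the number

$$\theta=\frac{\tau n}{n'}=\frac{J_{11}}{p'_1}-\frac{J_{12}}{p'_2}$$

lies in $[0,1]$. Hence

$$|R(p',\tau A)|\lesssim n'\psi(\theta\gamma)\le n'\theta\psi(\gamma)\le n\psi(\gamma)\lesssim\Gamma.$$

*Case 2: $\kappa<p/8$.* The two minima defining $\kappa$ cannot lie in one row, since each row sums to at least $p$. They cannot both be diagonal, since that would give $M_{11},M_{22}<\frac18$ and so $\tau<0$. Thus $\kappa=J_{12}+J_{21}$.

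If $\kappa=0$, the stroke is the identity. Otherwise detailed balance gives $J_{12}/J_{21}=e^{\alpha}$, and so

$$|p'-p|\le\kappa\min(1,|\alpha|),\qquad 1-\tau\le\frac{\kappa}{p}<\frac18.$$

Along the segment from $(p,A)$ to $(p',\tau A)$, the quantities $n$ and $|\gamma|$ therefore change by bounded factors. Integrating Eq. (A2) along this segment gives

$$|R(p',\tau A)-R(p,A)|\lesssim\kappa|\gamma|\min(1,|\alpha|)+\kappa\psi(\gamma)\lesssim\kappa[\psi(\gamma)+\psi(\alpha)]\lesssim\Gamma.$$

This proves Eq. (A4), and hence Eq. (A3).

**The whole cycle.** Initially $F_\nu=w_y^\nu-T_c\ln Z$ and $\chi=\chi_y$. At the end, $F_c=\langle w\rangle_y-T_c\ln Z$ and $\mu_1^c-\mu_2^c=m_1-m_2$. The final value of $R$ thus obeys

$$|R|\lesssim n(m_1-m_2)^2=\mathrm{Var}(m_x^{\rm final}).$$

Summing Eq. (A3) over the strokes and using Eq. (14) gives Eq. (8).

## Appendix B: The continuous TRIE

Fix $w_0$ and a small $\zeta>0$. Divide an interval $B=[-L,L]$ into $d\ge3$ equal cells. Let $X$ be the label of the cell containing the particle, with one extra label for the complement of $B$. Let $Y$ be a finite quantization of the outcome.

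Mutual information is the limit of its values on increasing finite partitions that generate the underlying σ-algebras [22]. We can therefore choose $L$, $d$ and $Y$ so that $I(X;Y)\ge I-\zeta$ and each of the following is at most $\zeta$:

- the probability $1-\rho(B)$;
- the entropy of the indicator of $B$;
- the oscillation of $V$ on any cell;
- the probability of any cell conditioned on $B$.

The control depends on $Y$ only and has three stages.

1. On each cell $k$, replace $V$ by the constant $V_k$ for which $e^{-\beta_cV_k}$ is the cell average of $e^{-\beta_cV}$. Conditioned on $B$, the label $X$ then has exactly the cold Gibbs distribution of the levels $V_k$.
2. Run the $d$-level control of Eq. (11), starting with the two leftmost cells and leaving the complement of $B$ untouched. By the last paragraph of Methods 3.2, every thermalization acts on an interval. The bound in Eq. (11) is at most $2\zeta\ln2$, so we may choose this control with mean square error at most $\zeta$ and entropy production $\Sigma_d\le2\zeta$.
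3. Restore $V$ and thermalize the whole line with the cold reservoir.

Inside $B$, the work differs from that of the $d$-level control by at most $2\zeta$. Outside $B$ it is zero. Hence

$$\langle(w-w_0)^2\rangle\le2\zeta+8\zeta^2+\zeta w_0^2.$$

Stage 2 contributes $\rho(B)[I(X;Y|x\in B)-\Sigma_d]$ to $\beta_h\langle q_h\rangle+\beta_c\langle q_c\rangle$. By the chain rule,

$$\rho(B)\,I(X;Y|x\in B)\ge I(X;Y)-\zeta\ge I-2\zeta.$$

Before the last thermalization, the distribution averaged over outcomes equals $\rho$ outside $B$ and gives each cell its equilibrium weight. The mean heat of that stroke is therefore at most $\zeta$ in magnitude. Altogether,

$$0\le\Sigma_{tot}\le(4+\beta_c)\zeta.$$

Letting $\zeta\to0$ proves Eq. (12).
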